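\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\biggnorm}[1]{\biggl\lVert#1\biggr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
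\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator*{\Ave}{Ave}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bibasic sequences in subspaces]
{Bibasic sequences\\ in subspaces of Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A basic sequence in a Banach lattice is bibasic if its expansions
  converge in order, and uo-bibasic if they uo-converge. Taylor and
  Troitsky asked whether every infinite-dimensional subspace of an
  order continuous Banach lattice contains a bibasic sequence. We
  prove that this is so in every Banach lattice of finite cotype and
  in every separable rearrangement invariant space on $[0,1]$, and
  that the sequence may be chosen to be bibasic in every order.

  In general the answer is negative, even for reflexive lattices, and
  we determine all the separable counterexamples. A separable Banach
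  space has a copy without bibasic sequences in an order continuous
  Banach lattice iff it is isomorphic to a reflexive subspace
  of~$L_1$.

  We also answer the two accompanying questions about uo-convergence.
  Every infinite-dimensional subspace of an order continuous Banach
  lattice contains a permutable uo-bibasic sequence, while there is a
  separable Banach lattice with an isometric copy of $\ell_2$ that
  contains no uo-bibasic sequence.

  Finally, we prove that $\ell_1$ has only one normalized bibasis up
  to equivalence. Thus, the Pe{\l}czy{\'n}ski--Singer theorem on the
  existence of conditional bases fails for bibases.
\end{abstract}

\maketitle

\section{Preliminaries}

All spaces in this paper are real. By a \term{subspace} we always mean
a closed infinite-dimensional subspace. Our reference for Banach
lattices is~\cite{LT}.

\subsection*{Bibasic sequences}
A sequence $(z_n)$ in a Banach lattice $X$ \term{converges in order}
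to $z$ if there is a net $u_\gamma\downarrow 0$ in $X$, each term of
which dominates $\abs{z_n-z}$ for all sufficiently large~$n$. It
\term{uo-converges} to $z$ if $\abs{z_n-z}\wedge u$ converges to zero
in order for every $u\in X_+$. In $L_p[0,1]$, these are dominated
a.e.\ convergence and a.e.\ convergence, respectively.

Let $(x_k)$ be a basic sequence in $X$ with basis projections~$P_n$.
Following~\cite{TT}, we call it \term{bibasic} if $P_nx\to x$ in order
for every $x\in[x_k]$, and \term{uo-bibasic} if the same holds for
uo-convergence. By Theorem~2.1 and Remark~2.2 in~\cite{TT}, a sequence
of non-zero vectors is bibasic iff it satisfies the \term{bibasis
inequality}
\begin{equation}\label{bib}
  \biggnorm{\bigvee_{n=1}^m\Bigabs{\sum_{k=1}^na_kx_k}}
  \le M\Bignorm{\sum_{k=1}^ma_kx_k}
\end{equation}
for some $M$ and all finite sequences of scalars. Hence the property
is unaffected by passing to a closed sublattice which contains the
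sequence. A bibasic (or uo-bibasic) sequence is \term{permutable} if
all its permutations are bibasic (respectively, uo-bibasic). Such
sequences are unconditional.

\subsection*{Order continuous lattices}
Let $\mu$ be a probability measure. An \term{order continuous function
space} over $\mu$ is an order continuous Banach lattice $X$ which is
an ideal of $L_1(\mu)$ containing $L_\infty(\mu)$. In such a space,
dominated a.e.\ convergence implies norm convergence, and
$\norm{f\one_A}\to 0$ as $\mu(A)\to 0$ for every $f\in X$. Every
separable order continuous Banach lattice can be represented in this
way; see \cite[Theorem~1.b.14]{LT}. The following reduction is
essentially contained in~\cite{TT}.

\begin{lemma}\label{KP}
  Let $Y$ be a subspace of an order continuous function space $X$
  over~$\mu$. If $Y$ contains no permutable bibasic sequence then $Y$
  is reflexive and the norms of $X$ and $L_1(\mu)$ are equivalent
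  on~$Y$.
\end{lemma}

\begin{proof}
  If the norms are not equivalent, the Kadec--Pe{\l}czy{\'n}ski
  argument in the proof of \cite[Proposition~1.c.8]{LT} yields $(y_k)$
  in $Y$ and a normalized disjoint sequence $(d_k)$ with
  $\sum_k\norm{y_k-d_k}<\frac12$. Every permutation of $(d_k)$
  satisfies~\eqref{bib} with $M=1$, so that $(y_k)$ is permutable by
  the perturbation theorem \cite[Theorem~4.2]{TT}. If the norms are
  equivalent and $Y$ is not reflexive then $Y$ contains a sequence
  equivalent to the unit vector basis of~$\ell_1$; see
  \cite[Theorem~1.c.5]{LT}. By the triangle inequality, every
  permutation of this sequence satisfies~\eqref{bib}.
\end{proof}

\subsection*{Stable random variables}
Given $1<p\le 2$, we write $\theta,\theta_1,\theta_2,\dots$ for
independent random variables with characteristic function
$e^{-\abs{t}^p}$. Their law has no atoms and its support
is~$\mathbb R$. They are integrable, and $\sum_ka_k\theta_k$ is
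distributed as $\norm{a}_p\theta$. Let $\eta_k=\varphi_k(\theta_k)$,
where each $\varphi_k$ is an odd Borel function with
$\abs{\varphi_k(t)}\le\abs{t}$. Conditioning on the $\abs{\theta_k}$'s
and applying L\'evy's inequality and the contraction principle
\cite[Proposition~2.3 and Theorem~4.4]{Ledoux}, we get
\begin{gather}
  \E\Bigabs{\sum_{k=1}^ma_k\eta_k}\le\norm{a}_p\,\E\abs{\theta},
  \label{contr-mean}\\
  \Prob\Bigl(\max_{n\le m}\Bigabs{\sum_{k=1}^na_k\eta_k}>t\Bigr)
  \le 4\,\Prob\bigl(\norm{a}_p\abs{\theta}>t\bigr)\qquad(t>0).
  \label{contr-tail}
\end{gather}

Aldous proved that every subspace of $L_1$ contains some~$\ell_p$. We
need his theorem in the form in which he established it: every
reflexive subspace contains a sequence whose limit random measure is
$p$-stable.

\begin{theorem}[{\cite[Section~3]{Aldous}}]\label{Aldous}
  Let $\mu$ be a probability measure and $Y$ a reflexive subspace of
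  $L_1(\mu)$. There exist $1<p\le 2$, a non-zero
  $\alpha\in L_1(\mu)_+$, and a sequence $(f_n)$ in~$Y$, equivalent to
  the unit vector basis of~$\ell_p$, such that
  \begin{equation}\label{stable-limit}
    \int g\,\varphi(f_n)\,d\mu\to
    \int g(\omega)\,\E\varphi\bigl(\alpha(\omega)\theta\bigr)\,d\mu(\omega)
  \end{equation}
  for every $g\in L_1(\mu)$ and every bounded continuous function
  $\varphi$ on~$\mathbb R$.
\end{theorem}

By Rosenthal's theorem~\cite{Rosenthal}, every reflexive subspace of
$L_1[0,1]$ is isomorphic to a subspace of $L_s[0,1]$ for some
$1<s\le 2$. For $1<p<s$, the space $L_s[0,1]$ embeds into $L_p[0,1]$
as a space of symmetric $s$-stable variables, on which the $L_p$ and
the $L_1$ norms are proportional; see \cite[Section~2.f]{LT}. This
gives the following.

\begin{theorem}[\cite{Rosenthal}]\label{Rosenthal}
  Every reflexive subspace of $L_1[0,1]$ is isomorphic, for some
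  $1<p\le 2$, to a subspace of $L_p[0,1]$ on which the $L_p$ and the
  $L_1$ norms are equivalent.
\end{theorem}

\subsection*{The Hilbert matrix}
We write $L_p^m$ for the $L_p$-space of the uniform probability
measure on $\{1,\dots,m\}$. Put $H(i,j)=(i-j+\frac12)^{-1}$. By a
theorem of M.~Riesz~\cite{Riesz}, for every $1<p<\infty$ there is a
constant $\beta_p$ such that $\bigl(H(i,j)\bigr)_{i,j\le m}$ has norm
at most $\beta_p$ on $L_p^m$ for all~$m$. On the other hand,
\begin{equation}\label{Hilbert}
  \sum_{j=1}^iH(i,j)\ge\log i\quad\text{and}\quad
  \sum_{j=1}^iH(i,j)-\sum_{j=i+1}^mH(i,j)\ge\log m
\end{equation}
whenever $1\le i\le m$.

\section{The subspace theorems}

Every subspace of a Banach space contains a basic sequence, and every
subspace of an order continuous Banach lattice contains an
unconditional one. The three theorems below address the corresponding
problem for order convergence.

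\begin{theorem}\label{positive}
  Let $Y$ be a subspace of a Banach lattice~$X$.
  \begin{enumerate}
  \item\label{pos-cotype} If $X$ has finite cotype then $Y$ contains a
    permutable bibasic sequence.
  \item\label{pos-ri} If $X$ is a separable rearrangement invariant
    space on $[0,1]$ then $Y$ contains a permutable bibasic sequence.
  \item\label{pos-uo} If $X$ is order continuous then $Y$ contains a
    permutable uo-bibasic sequence.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{char}
  Let $E$ be a separable infinite-dimensional Banach space. TFAE:
  \begin{enumerate}
  \item\label{char-oc} Some order continuous Banach lattice has a
    subspace which is isomorphic to $E$ and contains no bibasic
    sequence;
  \item\label{char-refl} Some separable reflexive Banach lattice has
    such a subspace;
  \item\label{char-L1} $E$ is isomorphic to a reflexive subspace of
    $L_1[0,1]$.
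  \end{enumerate}
\end{theorem}

\begin{theorem}\label{no-uo}
  Let $E$ be a subspace of~$c_0$, or of a Banach space with an
  unconditional basis and non-trivial type. Then some separable Banach
  lattice has a subspace which is isometric to $E$ and contains no
  uo-bibasic sequence.
\end{theorem}

Theorem~\ref{positive} covers all uniformly convex Banach lattices.
Theorem~\ref{char} applies to $\ell_p$ and $L_p[0,1]$ when $1<p\le 2$,
and Theorem~\ref{no-uo} applies to them when $1<p<\infty$. Thus,
$L_2[0,1]$, which has a bibasis in its own order, can be placed in a
reflexive lattice so that no basic sequence in it
satisfies~\eqref{bib}. The three theorems are proved in
Sections~\ref{sec:perm}, \ref{sec:refl}, and~\ref{sec:uo},
respectively. We first relate them to earlier work.

\begin{remark}
  The study of bibases was begun by Gumenchuk, Karlova, and
  Popov~\cite{GKP}. Taylor and Troitsky proved that every subspace of
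  an AL-space contains an unconditional bibasic sequence, and that
  every subspace of an order continuous Banach lattice contains an
  unconditional uo-bibasic sequence; see Corollary~8.3 and
  Theorem~10.5 in~\cite{TT}. Their paper ends with three problems.
  Does every subspace of an order continuous Banach lattice contain a
  bibasic sequence? Does it contain a permutable uo-bibasic sequence?
  Does every subspace of an arbitrary Banach lattice contain a
  uo-bibasic sequence? The theorems above answer all three.
\end{remark}

\begin{remark}
  The closest earlier counterexample is due to Oikhberg, Taylor,
  Tradacete, and Troitsky \cite[Section~7]{OTTT}: the canonical copy
  of $c_0$ in the free Banach lattice over $c_0$ contains no bibasic
  sequence. By Lemma~\ref{KP}, no copy of $c_0$ in an order continuous
  lattice can behave in this way. Bern\'a, Freeman, Oikhberg, and
  Taylor \cite[Proposition~4.2]{BFOT} constructed a basis of $\ell_p$,
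  $1<p<\infty$, which is equivalent to the standard one and is not a
  bibasis. They also proved that no basis of $L_p[0,1]$ is permutable,
  so the sequences in Theorem~\ref{positive} cannot in general be
  required to span~$Y$.
\end{remark}

Finite cotype is the weakest condition on the finite-dimensional
subspaces of a lattice which guarantees a bibasic sequence in every
subspace:

\begin{corollary}
  A Banach lattice $X$ has finite cotype iff every subspace of every
  Banach lattice which is finitely representable in $X$, as a Banach
  space, contains a bibasic sequence.
\end{corollary}

\begin{proof}
  Finite representability preserves cotype, so that one implication
  follows from Theorem~\ref{positive}. If $X$ fails to have finite
  cotype then every Banach space is finitely representable in $X$
  by~\cite{MP}. This includes the lattices in Theorem~\ref{char}.
\end{proof}

\section{Stable sequences in function spaces}
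\label{sec:stable}

Throughout this section, $X$ is an order continuous function space
over~$\mu$, and $Y$ is a reflexive subspace of $X$ on which the norms
of $X$ and $L_1(\mu)$ are equivalent. We fix $p$, $\alpha$, and
$(f_n)$ as in Theorem~\ref{Aldous} and put
\begin{displaymath}
  \Lambda_l=\{2^l\le\alpha<2^{l+1}\}\qquad(l\in\mathbb Z).
\end{displaymath}
Condition~\eqref{stable-limit} says nothing about sets of small
measure, which may carry most of the norm of $f_n$ in~$X$. We will
split off this part of $f_n$ as a disjoint sequence and compare the
rest with independent random variables.

\begin{proposition}\label{structure}
  Let $\nu\ll\mu$ be a finite measure. There is a subsequence $(y_k)$
  of $(f_n)$ of the form $y_k=\alpha\xi_k+d_k+e_k$, where
  \begin{enumerate}
  \item\label{str-xi} each $\xi_k$ is a simple function supported on
    finitely many $\Lambda_l$'s, and $\abs{\alpha\xi_k}\le\abs{y_k}$;
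  \item\label{str-d} $(d_k)$ is disjoint, $\abs{d_k}\le\abs{y_k}$, and
    $\norm{e_k}\le 2^{1-k}$;
  \item\label{str-law} there are odd Borel functions $\varphi_{k,l}$
    with $\abs{\varphi_{k,l}(t)}\le\abs{t}$ such that
    \begin{displaymath}
      \int_{\Lambda_l}G(\xi_1,\dots,\xi_k)\,d\nu\le
      2\nu(\Lambda_l)\,\E G\bigl(\varphi_{1,l}(\theta_1),\dots,
      \varphi_{k,l}(\theta_k)\bigr)
    \end{displaymath}
    for all $k$ and $l$ and every Borel function
    $G\colon\mathbb R^k\to\mathbb R_+$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By~\eqref{stable-limit}, $f_n\to 0$ in measure on $\{\alpha=0\}$.
  Let $\lambda\ll\mu$ be a finite measure and let
  $A\subseteq\{\alpha>0\}$ be measurable. Apply~\eqref{stable-limit}
  with $g=\psi(\alpha)\one_A\frac{d\lambda}{d\mu}$, where $\psi$ is
  bounded and continuous. We see that the distributions of
  $(\alpha,f_n)$ under $\lambda_{|A}$ converge to that of
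  $(\alpha,\alpha\theta)$ under $\lambda_{|A}\otimes\Prob$. Since the
  law of $\theta$ has no atoms,
  \begin{equation}\label{mixing}
    \lambda\bigl(A\cap\{f_n/\alpha\in I\}\bigr)\to
    \lambda(A)\,\Prob(\theta\in I)
  \end{equation}
  whenever $I$ is a finite union of intervals.

  For $N\in\mathbb N$, put
  $\varphi_N(t)=4^{-N}\lfloor 4^N\abs{t}\rfloor\sign t$ if $\abs{t}<N$
  and $\varphi_N(t)=0$ otherwise. This function has finitely many
  values, and $\varphi_N(\theta)$ takes each of them with positive
  probability. Let $\Omega_N=\bigcup_{\abs{l}\le N}\Lambda_l$. Define
  $\xi_{N,n}=\varphi_N(f_n/\alpha)$ on $\Omega_N$ and $\xi_{N,n}=0$
  elsewhere. Both $\abs{\alpha\xi_{N,n}}$ and
  $\abs{f_n-\alpha\xi_{N,n}}$ are dominated by $\abs{f_n}$. The set
  \begin{displaymath}
    A_{N,n}=\bigl\{\abs{f_n-\alpha\xi_{N,n}}>2^{1-N}\bigr\}
  \end{displaymath}
  is disjoint from $\Omega_N\cap\{\abs{f_n}<N\alpha\}$. Therefore,
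  \begin{equation}\label{small-set}
    \limsup_n\mu(A_{N,n})\le\Prob\bigl(\abs{\theta}\ge N\bigr)
    +\mu\bigl(\{\alpha>0\}\setminus\Omega_N\bigr),
  \end{equation}
  and the right hand side tends to zero as $N\to\infty$.

  We will choose increasing sequences $(N_k)$ and $(n_k)$ and write
  $y_k=f_{n_k}$, $\xi_k=\xi_{N_k,n_k}$, and $A_k=A_{N_k,n_k}$. Let
  $\varphi_{k,l}=\varphi_{N_k}$ if $\abs{l}\le N_k$ and
  $\varphi_{k,l}=0$ otherwise. We require that
  \begin{equation}\label{choice-a}
    2^{1-N_k}\norm{\one}\le 2^{-k},\qquad
    \norm{y_i\one_{A_k}}\le 2^{-k}\quad(i<k),
  \end{equation}
  and that
  \begin{equation}\label{choice-b}
    \nu\bigl(\Lambda_l\cap\{\xi_1=s_1,\dots,\xi_k=s_k\}\bigr)
    <2\nu(\Lambda_l)\prod_{i=1}^k
    \Prob\bigl(\varphi_{i,l}(\theta)=s_i\bigr)
  \end{equation}
  whenever $\nu(\Lambda_l)>0$ and $s_i\in\Range\varphi_{i,l}$. Note
  that~\eqref{choice-b} holds for $k=0$.

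  Suppose that the first $k-1$ steps are done. By~\eqref{small-set}
  and order continuity, we can fix $N_k$ such that~\eqref{choice-a}
  holds for all sufficiently large~$n_k$. If $\abs{l}>N_k$ then
  \eqref{choice-b} is the same inequality as at the preceding step.
  This leaves finitely many inequalities. By~\eqref{mixing}, as
  $n_k\to\infty$, the left hand side of each of them tends to
  \begin{displaymath}
    \nu\bigl(\Lambda_l\cap\{\xi_1=s_1,\dots,\xi_{k-1}=s_{k-1}\}\bigr)
    \,\Prob\bigl(\varphi_{k,l}(\theta)=s_k\bigr),
  \end{displaymath}
  which is strictly less than the right hand side. Thus, every
  sufficiently large $n_k$ will do.

  Now~\eqref{str-xi} is clear, and~\eqref{str-law} follows
  from~\eqref{choice-b}. Put
  \begin{displaymath}
    D_k=A_k\setminus\bigcup_{j>k}A_j,\quad
    d_k=(y_k-\alpha\xi_k)\one_{D_k},\quad
    e_k=y_k-\alpha\xi_k-d_k.
  \end{displaymath}
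  The sets $D_k$ are disjoint, and
  $\abs{e_k}\le 2^{1-N_k}\one+\sum_{j>k}\abs{y_k}\one_{A_j}$.
  Hence~\eqref{str-d} follows from~\eqref{choice-a}.
\end{proof}

Given distinct indices $k_1,\dots,k_m$, in any order, and scalars
$a_1,\dots,a_m$, we write
\begin{equation}\label{Sv}
  S^*=\bigvee_{n=1}^m\Bigabs{\sum_{i=1}^na_i\xi_{k_i}}
  \quad\text{and}\quad
  v=\bigvee_{i=1}^m\abs{a_iy_{k_i}}.
\end{equation}

\begin{lemma}\label{reduction}
  Suppose that $\norm{\alpha S^*}\le C\bigl(\norm{a}_p+\norm{v}\bigr)$,
  where $C$ does not depend on the indices or the scalars. Then
  $(y_k)$ is a permutable bibasic sequence.
\end{lemma}

\begin{proof}
  Recall that $(y_k)$ is equivalent in $X$ to the unit vector basis
  of~$\ell_p$. Since
  $v\le\Ave_{\varepsilon_i=\pm1}\bigabs{\sum_i\varepsilon_ia_iy_{k_i}}$,
  we have $\norm{v}\lesssim\norm{a}_p$. As $(d_k)$ is disjoint,
  \begin{displaymath}
    \bigvee_{n=1}^m\Bigabs{\sum_{i=1}^na_iy_{k_i}}
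    \le\alpha S^*+v+\sum_{i=1}^m\abs{a_ie_{k_i}}.
  \end{displaymath}
  The norm of the right hand side is at most a constant multiple of
  $\norm{a}_p$, hence of $\bignorm{\sum_ia_iy_{k_i}}$. So every
  permutation of $(y_k)$ satisfies~\eqref{bib}.
\end{proof}

\section{Permutable sequences}
\label{sec:perm}

The norm of a general Banach lattice is not determined by distribution
functions, so that maximal inequalities for independent random
variables cannot be applied to it directly. Under finite cotype, the
norm is dominated by an $L_q$-norm on each principal ideal. This is a
known consequence of the factorization theory of Krivine and Maurey;
we include a proof of the version that we need.

\begin{lemma}\label{measure}
  Let $X$ be an order continuous function space over $\mu$ which has
  finite cotype, and let $u\in X_+$. There exist $q<\infty$ and a
  finite measure $\nu\ll\mu$ such that
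  $\norm{uh}\le\norm{h}_{L_q(\nu)}$ for all $h\in L_\infty(\mu)$.
\end{lemma}

\begin{proof}
  By Theorem~1.f.7 and Proposition~1.d.8 in~\cite{LT}, after a
  renorming we may assume that $X$ is $q$-concave with constant one
  for some $1\le q<\infty$. Then $\Phi(h)=\norm{uh^{1/q}}^q$ is
  positively homogeneous and superadditive, hence concave, on
  $L_\infty(\mu)_+$. It is bounded on bounded sets, and $\one$ is an
  interior point of the cone. So there exists $F\in L_\infty(\mu)^*$
  with $\Phi(h)\le\Phi(\one)+F(h-\one)$ for all $h\ge 0$. Replacing
  $h$ with $th$, dividing by~$t$, and letting $t\to\infty$, we get
  $0\le\Phi(h)\le F(h)$.

  By the Yosida--Hewitt theorem~\cite{YH}, $F$ is the sum of a finite
  measure $\nu\ll\mu$ and a positive functional which vanishes at
  every $\one_{B_j}$, for some increasing sequence of sets with
  $\mu(B_j)\to 1$. Order continuity now yields
  $\Phi(h)=\lim_j\Phi(h\one_{B_j})\le\int h\,d\nu$.
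\end{proof}

When $p<2$, the $p$-stable variables do not belong to $L_q$ for
large~$q$. However, their high moments come from a bounded number of
large summands, which we can estimate by $v$ in~\eqref{Sv}. To make
this precise, we use the stopping time argument of
Hoffmann-J{\o}rgensen~\cite{HJ}.

\begin{lemma}\label{HJ}
  Let $1\le q<r$ with $r\in\mathbb N$. Let $\zeta_1,\dots,\zeta_m$ be
  independent random variables with mean zero and partial sums~$S_n$.
  Then
  \begin{displaymath}
    \Bignorm{\Bigl(\max_n\abs{S_n}-r\max_k\abs{\zeta_k}\Bigr)^+}_{L_q}
    \le C_{q,r}\,\E\abs{S_m}.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Put $c=\E\abs{S_m}$ and fix $t>0$. For every~$i$, we have
  $\E\abs{S_m-S_i}\le c$, so that
  $\Prob\bigl(\max_{n>i}\abs{S_n-S_i}>t\bigr)\le c/t$ by Doob's
  inequality. Let $\tau_0=0$ and let $\tau_{j+1}$ be the first
  $n>\tau_j$ with $\abs{S_n-S_{\tau_j}}>t$, or $\infty$ if there is
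  none. Independence gives $\Prob(\tau_r<\infty)\le(c/t)^r$. If
  $\tau_r=\infty$ then $\abs{S_n}\le r\bigl(t+\max_k\abs{\zeta_k}\bigr)$
  for all~$n$. Thus, the random variable in the statement exceeds $rt$
  with probability at most $\min\{1,(c/t)^r\}$. It is left to
  integrate this estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
  A lattice of finite cotype contains no copy of~$c_0$, hence it is a
  KB-space. So $X$ is order continuous in all three parts. WLOG, $Y$
  is separable. In~\eqref{pos-cotype} and~\eqref{pos-uo}, we replace
  $X$ with the closed sublattice generated by~$Y$. This sublattice is
  regular, so that uo-convergence is unaffected; see~\cite{GTX}. Thus,
  $X$ is an order continuous function space over some~$\mu$, which is
  the Lebesgue measure in~\eqref{pos-ri}. By Lemma~\ref{KP}, we may
  assume that we are in the setting of Section~\ref{sec:stable}. Put
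  $C_0=\sup_n\norm{f_n}$.

  \eqref{pos-cotype} We claim that $\alpha\in X$. For $j\in\mathbb N$,
  put $h_j(\omega)=\E\bigl(\alpha(\omega)\abs{\theta}\wedge j\bigr)$.
  By~\eqref{stable-limit}, $\abs{f_n}\wedge j\to h_j$ weakly in
  $L_1(\mu)$. Hence a sequence of convex combinations of these
  functions converges to $h_j$ a.e.\ and, being uniformly bounded,
  in~$X$. So $\norm{h_j}\le C_0$. Since
  $h_j\uparrow\alpha\,\E\abs{\theta}$ and $X$ is a KB-space, the claim
  follows.

  Apply Lemma~\ref{measure} with $u=\alpha$, and then apply
  Proposition~\ref{structure} with the resulting measure~$\nu$. Fix an
  integer $r>q$. In the notation of~\eqref{Sv}, put
  \begin{displaymath}
    R=\Bigl(S^*-r\bigvee_{i=1}^m\abs{a_i\xi_{k_i}}\Bigr)^+.
  \end{displaymath}
  Then $R$ is bounded, it vanishes outside $\bigcup_l\Lambda_l$, and
  $\alpha S^*\le rv+\alpha R$.
  Proposition~\ref{structure}\eqref{str-law}, Lemma~\ref{HJ},
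  and~\eqref{contr-mean} yield
  \begin{displaymath}
    \norm{\alpha R}^q\le\sum_l\int_{\Lambda_l}R^q\,d\nu
    \le 2\nu\{\alpha>0\}\bigl(C_{q,r}\norm{a}_p\,\E\abs{\theta}\bigr)^q.
  \end{displaymath}
  By Lemma~\ref{reduction}, $(y_k)$ is a permutable bibasic sequence.

  \eqref{pos-ri} Apply Proposition~\ref{structure} with $\nu=\mu$. Let
  $g$ be the decreasing rearrangement of $\alpha\abs{\theta}$ with
  respect to $\mu\otimes\Prob$. By~\eqref{stable-limit}, $(f_n)$
  converges to $\alpha\theta$ in distribution, so that the decreasing
  rearrangements of $\abs{f_n}$ converge to $g$ a.e. Order continuity
  gives $\norm{g\wedge b}\le C_0$ for every constant $b>0$. By
  Proposition~\ref{structure}\eqref{str-law} and~\eqref{contr-tail},
  \begin{multline*}
    \mu\{\alpha S^*>t\}
    \le\sum_l\mu\bigl(\Lambda_l\cap\{2^{l+1}S^*>t\}\bigr)\\
    \le 8\sum_l\mu(\Lambda_l)\,
    \Prob\bigl(2^{l+1}\norm{a}_p\abs{\theta}>t\bigr)
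    \le 8\mu\bigl\{2\norm{a}_p\,g>t\bigr\}
  \end{multline*}
  for every $t>0$. Since $\alpha S^*$ is bounded, the inequality
  between the first and the last terms remains valid with $g\wedge b$
  in place of $g$ when $b$ is large. Dilation by $8$ has norm at most
  $8$ on~$X$, hence $\norm{\alpha S^*}\le 16C_0\norm{a}_p$. Again,
  Lemma~\ref{reduction} applies.

  \eqref{pos-uo} View $Y$ as a subspace of $L_1(\mu)$, which has
  cotype~$2$. By~\eqref{pos-cotype}, $Y$ contains a sequence which is
  permutable bibasic in $L_1(\mu)$. Each of its permutations is basic
  in~$X$, with the same norm convergent expansions as in $L_1(\mu)$.
  These expansions uo-converge in $L_1(\mu)$ and, therefore, in its
  ideal~$X$; see~\cite{GTX}.
\end{proof}

\section{The Menshov property}

Both counterexamples rest on the fact that, in many spaces, every
basic sequence is mapped by some operator to a sequence with a large
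maximal function. The classical model is Menshov's divergent
orthogonal series; see~\cite{KS}. The use of the Hilbert matrix for
this purpose is also classical; cf.~\cite{KP}.

\begin{definition}
  A Banach space $E$ has the \term{Menshov property} if for every
  $L>0$ there exists $m\in\mathbb N$ such that the following holds.
  For every basic sequence $(x_k)$ in~$E$, there are a finite linear
  combination $x$ of the $x_k$'s with $\norm{x}\le 1$ and a
  contraction $U\colon E\to L_1^m$ such that
  \begin{displaymath}
    \bigvee_n\abs{UP_nx}\ge L\one.
  \end{displaymath}
\end{definition}

Note that $U$ is defined on all of $E$ and that $m$ does not depend on
the sequence. The property is preserved under isomorphisms and passes
to subspaces.

\begin{proposition}\label{Menshov}
  Let $Z$ be $c_0$ or a Banach space with an unconditional basis and
  non-trivial type. Then $Z$ has the Menshov property.
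\end{proposition}

\begin{proof}
  View $Z$ as a lattice of sequences. By Theorem~1.f.7 and
  Proposition~1.d.8 in~\cite{LT}, we may assume that it is $p$-convex
  with constant one for some $1<p<\infty$. Fix a basic sequence
  $(x_k)$, $m\in\mathbb N$, and $0<\delta<\frac1m$. A gliding hump
  argument produces successive normalized blocks $v_1,\dots,v_m$ of
  $(x_k)$ and disjoint, finitely supported, normalized vectors
  $z_1,\dots,z_m$ with $\norm{v_j-z_j}<\delta$.

  Let $\sigma=\bigcup_j\supp z_j$. By $p$-convexity,
  $\rho(g)=\bignorm{\abs{g}^{1/p}}^p$ is a lattice norm on
  $\mathbb R^\sigma$. We use the extremal argument behind
  Lozanovskii's factorization theorem~\cite{Loz}. Choose
  $b_1,\dots,b_m\ge 0$ maximizing $\prod_jb_j$ subject to
  $\rho\bigl(\sum_jb_j\abs{z_j}^p\bigr)\le 1$. Then $0<b_j\le 1$. Put
  $u_j=b_j^{1/p}z_j$, so that $\bignorm{\sum_ju_j}\le 1$.

  Suppose that $t_j\ge 0$ and
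  $\rho\bigl(\sum_jt_j\abs{u_j}^p\bigr)\le 1$. Maximality gives
  $\prod_j(1-s+st_j)\le 1$ for $0\le s\le 1$. Differentiating at
  $s=0$, we get $\sum_jt_j\le m$. It follows that the functional
  $\sum_jt_j\abs{u_j}^p\mapsto\frac1m\sum_jt_j$, defined for
  real~$t_j$, is dominated by~$\rho$. Extend it to $\mathbb R^\sigma$
  by the Hahn--Banach theorem, and let $w$ be the modulus of the
  extension. Then
  \begin{displaymath}
    \sum_{i\in\sigma}w_i\abs{f(i)}^p\le\norm{f}^p\quad(f\in Z)
    \quad\text{and}\quad
    \sum_{i\in\sigma}w_i\abs{u_j(i)}^p=\frac1m\quad(j\le m).
  \end{displaymath}
  Indeed, each of the last $m$ sums is at least~$\frac1m$, and their
  total is at most one. Define $T\colon Z\to L_p^m$ via
  \begin{displaymath}
    (Tf)(j)=m\sum_{i\in\supp u_j}w_if(i)\abs{u_j(i)}^{p-1}\sign u_j(i).
  \end{displaymath}
  Then $Tu_j=\one_{\{j\}}$. H\"older's inequality gives
  $\abs{(Tf)(j)}^p\le m\sum_{i\in\supp u_j}w_i\abs{f(i)}^p$, so that
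  $\norm{T}\le 1$.

  The operator $U=\beta_p^{-1}HT$ is a contraction into $L_p^m$, hence
  into~$L_1^m$. Put $s_n=\sum_{j\le n}u_j$. By~\eqref{Hilbert},
  $2(Us_i)(i)-(Us_m)(i)\ge\beta_p^{-1}\log m$ for every $i\le m$.
  Therefore, $\bigvee_n\abs{Us_n}\ge\frac{\log m}{3\beta_p}\one$. Now
  let $x=\frac12\sum_jb_j^{1/p}v_j$. Then $\norm{x}\le 1$, and each
  $\frac12s_n$ is within $m\delta$ of some $P_kx$. Since
  $\norm{g}_\infty\le m\norm{g}_{L_1^m}$, we conclude that
  \begin{displaymath}
    \bigvee_k\abs{UP_kx}\ge
    \Bigl(\frac{\log m}{6\beta_p}-m^2\delta\Bigr)\one.
  \end{displaymath}
  It is left to take $m$ large and $\delta<m^{-2}$.
\end{proof}

\section{Subspaces without bibasic sequences}
\label{sec:refl}

The free Banach lattice over $E$ takes into account all contractions
from $E$ to $L_1$ at once; see~\cite{OTTT}. We will now show that, for
a reflexive subspace of~$L_1$, all contractions into a fixed $L_1^m$
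can be taken into account by an equivalent lattice norm on~$L_p$. The
idea is to replace a function with its empirical mean. By the law of
large numbers, a bounded change of density makes this mean close to
the value of any prescribed functional.

\begin{proposition}\label{renorm}
  Let $1<p\le 2$ and let $E$ be a subspace of $L_p[0,1]$ such that
  $\norm{f}_p\le\kappa\norm{f}_1$ for all $f\in E$. For every
  $m\in\mathbb N$, there are a Banach lattice~$X_m$, lattice
  isomorphic to $L_p[0,1]$, and an operator $J_m\colon E\to X_m$ with
  $\norm{J_m}\le 2$ such that
  \begin{equation}\label{domination}
    \Bignorm{\bigvee_n\abs{Uf_n}}_{L_1^m}
    \le\Bignorm{\bigvee_n\abs{J_mf_n}}_{X_m}
  \end{equation}
  for every contraction $U\colon E\to L_1^m$ and every finite sequence
  $(f_n)$ in~$E$.
\end{proposition}

\begin{proof}
  Choose $N$ with $2\kappa mN^{\frac1p-1}\le 1$. Let
  $\Omega=\bigl([0,1]\times\{-1,1\}\bigr)^N$, with coordinates
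  $(t_j,\varepsilon_j)$ and the uniform probability measure~$\mu_0$.
  For $h$ in the unit ball of $L_\infty[0,1]$, let $\mu_h$ be the
  probability measure with density
  $\prod_{j=1}^N\bigl(1+\varepsilon_jh(t_j)\bigr)$ with respect
  to~$\mu_0$. Note that $\mu_h\le 2^N\mu_0$. Put
  \begin{displaymath}
    J_mf=\frac{\kappa m}{N}\sum_{j=1}^N\varepsilon_jf(t_j).
  \end{displaymath}
  Under~$\mu_h$, the variables $\zeta_j=\varepsilon_jf(t_j)$ are
  independent, with mean $\int fh$ and $L_p$-norm $\norm{f}_p$. Since
  $p\le 2$, symmetrization gives
  \begin{displaymath}
    \Bignorm{\sum_{j=1}^N\Bigl(\zeta_j-\int fh\Bigr)}_{L_p(\mu_h)}
    \le 2\Bignorm{\Bigl(\sum_{j=1}^N\zeta_j^2\Bigr)^{\frac12}}_{L_p(\mu_h)}
    \le 2N^{\frac1p}\norm{f}_p.
  \end{displaymath}
  By the choice of~$N$, it follows that
  \begin{equation}\label{LLN}
    \norm{J_mf}_{L_p(\mu_h)}\le\kappa m\Bigabs{\int fh}+\norm{f}_p.
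  \end{equation}

  Let $\mathcal H$ be the set of all $m$-tuples $(h_1,\dots,h_m)$ in
  the unit ball of $L_\infty[0,1]$ such that
  $\kappa\sum_{i=1}^m\bigabs{\int fh_i}\le\norm{f}_p$ for all $f\in E$.
  Let $X_m$ be $L_p(\mu_0)$ equipped with the lattice norm
  \begin{displaymath}
    \norm{F}_{X_m}=\sup_{(h_i)\in\mathcal H}\,
    \frac1m\sum_{i=1}^m\norm{F}_{L_p(\mu_{h_i})}.
  \end{displaymath}
  As $\mathcal H$ contains the zero tuple, this norm lies between the
  original norm and $2^{N/p}$ times it. By~\eqref{LLN},
  $\norm{J_m}\le 2$.

  Let $U\colon E\to L_1^m$ be a contraction. For $f\in E$ and
  $i\le m$, we have $\abs{(Uf)(i)}\le\kappa m\norm{f}_1$. By the
  Hahn--Banach theorem, there exists $h_i$ with $\abs{h_i}\le\one$
  such that
  \begin{displaymath}
    (Uf)(i)=\kappa m\int fh_i=\int J_mf\,d\mu_{h_i}\qquad(f\in E).
  \end{displaymath}
  Since $\norm{U}\le 1$, the tuple $(h_i)$ belongs to~$\mathcal H$.
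  Moreover, $\max_n\abs{(Uf_n)(i)}$ does not exceed the norm of
  $\bigvee_n\abs{J_mf_n}$ in $L_p(\mu_{h_i})$. Averaging over~$i$, we
  obtain~\eqref{domination}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
  \eqref{char-refl}$\Rightarrow$\eqref{char-oc}: Reflexive Banach
  lattices are order continuous.

  \eqref{char-oc}$\Rightarrow$\eqref{char-L1}: Apply Lemma~\ref{KP} in
  the closed sublattice generated by the copy of~$E$, and recall that
  every separable subspace of $L_1(\mu)$ embeds into $L_1[0,1]$.

  \eqref{char-L1}$\Rightarrow$\eqref{char-refl}: By
  Theorem~\ref{Rosenthal}, we may assume that $E$ is as in
  Proposition~\ref{renorm}. Since $L_p[0,1]$ has an unconditional
  basis and non-trivial type, $E$ has the Menshov property. For
  $l\in\mathbb N$, let $m_l$ be the integer which corresponds to
  $L=4^l$ in its definition. Put
  \begin{displaymath}
    X=\bigl(L_p[0,1]\oplus X_{m_1}\oplus X_{m_2}\oplus\cdots\bigr)_{\ell_p}.
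  \end{displaymath}
  This is a separable reflexive Banach lattice. Define
  $J\colon E\to X$ via
  \begin{displaymath}
    Jf=\bigl(f,\,2^{-1}J_{m_1}f,\,2^{-2}J_{m_2}f,\dots\bigr).
  \end{displaymath}
  Then $\norm{f}_p\le\norm{Jf}\le 3\norm{f}_p$, so that $JE$ is
  isomorphic to~$E$.

  Every basic sequence in $JE$ has the form $(Jx_k)$, where $(x_k)$ is
  basic in~$E$. Fix~$l$. There are a finite linear combination $x$ of
  the $x_k$'s with $\norm{x}_p\le 1$ and a contraction
  $U\colon E\to L_1^{m_l}$ such that
  $\bigvee_n\abs{UP_nx}\ge 4^l\one$. Then $\norm{Jx}\le 3$,
  while~\eqref{domination} gives
  \begin{displaymath}
    \Bignorm{\bigvee_n\abs{JP_nx}}
    \ge 2^{-l}\Bignorm{\bigvee_n\abs{J_{m_l}P_nx}}_{X_{m_l}}\ge 2^l.
  \end{displaymath}
  Since $l$ is arbitrary, $(Jx_k)$ fails the bibasis inequality.
\end{proof}

\begin{remark}
  For $E=\ell_2$, one may start with the span of the Rademacher
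  functions and $p=2$. In this case, $X$ is an $\ell_2$-sum of
  lattices, each of which is lattice isomorphic to $L_2[0,1]$.
\end{remark}

\section{Subspaces without uo-bibasic sequences}
\label{sec:uo}

By Theorem~\ref{positive}\eqref{pos-uo}, the subspaces constructed in
the preceding section still contain permutable uo-bibasic sequences.
To rule these out, we work in a lattice of continuous functions, where
an upper bound at one point must also control the behaviour at all
nearby points. Theorem~\ref{no-uo} follows from
Proposition~\ref{Menshov} and the next result.

\begin{theorem}
  Let $E$ be a separable infinite-dimensional Banach space with the
  Menshov property. Then some separable Banach lattice has a subspace
  which is isometric to $E$ and contains no uo-bibasic sequence.
\end{theorem}

\begin{proof}
  Let $B$ be the set of all contractions from $E$ to $L_1[0,1]$, with
  the operator norm topology. Consider the Banach lattice of all
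  bounded continuous functions from $B$ to $L_1[0,1]$, with the
  supremum norm and the pointwise order. For $x\in E$, put
  $\widehat x(T)=Tx$. Considering rank one operators, we see that
  $x\mapsto\widehat x$ is an isometry. Let $e$ be the constant
  function on $B$ with value~$\one$, and let $X$ be the closed
  sublattice generated by $e$ and all the~$\widehat x$'s. Clearly, $X$
  is separable.

  Let $(x_k)$ be a basic sequence in~$E$. Identify each $L_1^m$ with a
  sublattice of step functions in $L_1[0,1]$, and apply the Menshov
  property to the tails of~$(x_k)$. We obtain $0=n_0<n_1<\dots$,
  vectors $v_l\in[x_k]_{n_{l-1}<k\le n_l}$ with $\norm{v_l}\le 1$, and
  $U_l\in B$ such that
  $\bigvee_n\abs{U_lP_nv_l}\ge 2\cdot 4^l\one$. Put
  $x=\sum_l2^{-l}v_l$ and $r_n=x-P_nx$. If $n_{l-1}\le n\le n_l$ then
  $r_{n_{l-1}}-r_n=2^{-l}P_nv_l$. It follows that
  \begin{equation}\label{tails}
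    \bigvee_{n=n_{l-1}}^{n_l}\abs{U_lr_n}\ge 2^l\one.
  \end{equation}

  Suppose that $u\in X$ satisfies $u\ge\abs{\widehat r_n}\wedge e$ for
  all sufficiently large~$n$. We claim that $u\ge e$. Fix $T\in B$ and
  put
  \begin{displaymath}
    T_l^{\pm}=(1-2^{-l})T\pm 2^{-l}U_l.
  \end{displaymath}
  These operators belong to $B$ and converge to~$T$. Furthermore,
  $\abs{T_l^+r_n}\vee\abs{T_l^-r_n}\ge 2^{-l}\abs{U_lr_n}$.
  By~\eqref{tails}, for all sufficiently large $l$ we have
  \begin{displaymath}
    u(T_l^+)\vee u(T_l^-)\ge
    \one\wedge\bigvee_{n=n_{l-1}}^{n_l}2^{-l}\abs{U_lr_n}=\one.
  \end{displaymath}
  Since $u$ is continuous, $u(T)\ge\one$. This proves the claim.

  Therefore, no net of such vectors $u$ can decrease to zero. So
  $(\widehat r_n)$ is not uo-null, and $(\widehat x_k)$ is not
  uo-bibasic.
\end{proof}

A space which contains $\ell_1$ cannot have the Menshov property,
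because each of its copies in a Banach lattice contains a bibasic
sequence.

\begin{question}
  Does every Banach space with non-trivial type have the Menshov
  property?
\end{question}

\section{Bibases of \texorpdfstring{$\ell_1$}{l1}}

Pe{\l}czy{\'n}ski and Singer~\cite{PS} proved that every
infinite-dimensional Banach space with a basis has a conditional
basis. Question~7.9 in~\cite{TT} asks whether a Banach lattice can
have a bibasis but no conditional bibasis. We show that $\ell_1$ is
such a lattice. Although every subspace of an AL-space contains a
bibasic sequence, the complemented ones are all alike.

\begin{theorem}\label{l1}
  Let $(x_k)$ be a normalized bibasic sequence in an AL-space. If
  $[x_k]$ is complemented then $(x_k)$ is equivalent to the unit
  vector basis of~$\ell_1$.
\end{theorem}

\begin{proof}
  Passing to the band generated by the sequence, we may assume that
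  the space is $L_1(\mu)$ for a finite measure~$\mu$. Let $Q$ be a
  projection onto $[x_k]$, let $M$ be as in~\eqref{bib}, and put
  $C=M\norm{Q}$ and $Q_n=P_nQ$. Letting the number of terms
  in~\eqref{bib} tend to infinity, we get
  \begin{equation}\label{max-Q}
    \Bignorm{\bigvee_{n=1}^m\abs{Q_nf}}\le C\norm{f}
    \qquad(f\in L_1(\mu),\ m\in\mathbb N).
  \end{equation}
  Let $x_k^*\in L_\infty(\mu)$ be the $k$-th coordinate functional
  composed with~$Q$. Then $\norm{x_k^*}_\infty\le 2C$, and $Q_n$ has
  the kernel $K_n(s,t)=\sum_{k\le n}x_k(s)x_k^*(t)$. Put
  $K=\sup_n\abs{K_n}$. We claim that
  \begin{equation}\label{kernel}
    \int K(s,t)\,d\mu(s)\le C
  \end{equation}
  for almost every~$t$. Indeed, the set of all $a\in\mathbb R^m$ with
  $\bignorm{\bigvee_{n\le m}\abs{\sum_{k\le n}a_kx_k}}\le C$ is closed
  and convex. By~\eqref{max-Q}, it contains the average of
  $(x_1^*,\dots,x_m^*)$ over every set of positive measure. Hence it
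  contains almost every value of this function, and the claim follows
  by monotone convergence.

  Put $A_k=\bigl\{\abs{x_k^*}\ge\frac12\bigr\}$. Since
  $1=\int x_kx_k^*\,d\mu\le\frac12+2C\int_{A_k}\abs{x_k}\,d\mu$, we have
  \begin{equation}\label{mass}
    \int_{A_k}\abs{x_k}\,d\mu\ge\frac{1}{4C}.
  \end{equation}
  We will show that the sets $A_k$ have bounded overlap. Suppose that
  $t_0$ satisfies~\eqref{kernel} and belongs to
  $A_{k_1},\dots,A_{k_d}$, where $k_1<\dots<k_d$. Put
  $u=4K(\cdot,t_0)$. Then $\norm{u}\le 4C$. It follows from
  $\abs{x_k(s)x_k^*(t_0)}\le 2K(s,t_0)$ that $\abs{x_{k_j}}\le u$ for
  every $j\le d$. By~\eqref{kernel}, the measure
  $d\lambda=K(s,t)u(t)\,d\mu(s)\,d\mu(t)$ has total mass at
  most~$4C^2$. With the convention $0/0=0$, define
  \begin{displaymath}
    F_j(s,t)=\frac{x_{k_j}^*(s)\,x_{k_j}(t)}{u(t)}
    \quad\text{and}\quad
    G_i(s,t)=\frac{K_{k_i}(s,t)}{K(s,t)}.
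  \end{displaymath}
  Then $\abs{F_j}\le 2C$ and $\abs{G_i}\le 1$. Also,
  $\int G_iF_j\,d\lambda=x_{k_j}^*(Q_{k_i}x_{k_j})$ equals one if
  $j\le i$ and zero otherwise. Using~\eqref{Hilbert} and the
  boundedness of $H$ on~$\ell_2^d$, we get
  \begin{displaymath}
    d(\log d-1)\le\sum_{j\le i\le d}H(i,j)
    =\int\sum_{i,j=1}^dH(i,j)G_iF_j\,d\lambda\le 8\beta_2C^3d.
  \end{displaymath}
  Thus, almost every point belongs to at most $D=\exp(1+8\beta_2C^3)$
  of the sets~$A_k$. Combining this with~\eqref{bib}
  and~\eqref{mass}, we obtain
  \begin{displaymath}
    2M\Bignorm{\sum_{k=1}^ma_kx_k}
    \ge\Bignorm{\bigvee_{k=1}^m\abs{a_kx_k}}
    \ge\frac1D\sum_{k=1}^m\abs{a_k}\int_{A_k}\abs{x_k}\,d\mu
    \ge\frac{1}{4CD}\sum_{k=1}^m\abs{a_k}
  \end{displaymath}
  for all scalars $a_1,\dots,a_m$.
\end{proof}

\begin{corollary}
  Every normalized bibasis of $\ell_1$ is equivalent to the unit
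  vector basis. In particular, $\ell_1$ has no conditional bibasis.
\end{corollary}

Since $L_1[0,1]$ is not isomorphic to~$\ell_1$, Theorem~\ref{l1} also
contains the result of~\cite{GKP} that $L_1[0,1]$ has no bibasis.

\begin{question}
  Suppose that an infinite-dimensional Banach lattice has exactly one
  normalized bibasis up to equivalence. Is it lattice isomorphic
  to~$\ell_1$?
\end{question}

\end{document}
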